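\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\MT}{\mathbf{MT}\theta_M}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\GL}{GL_2^+(\bR)}
\newcommand{\hq}{/\!\!/}
\newcommand{\rH}{\widetilde{H}}
\newcommand{\rC}{\widetilde{C}}

\title{Immersed surfaces and labelled arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Randal-Williams' theorem that the moduli space of
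genus $g$ surfaces immersed in a simply-connected manifold has the homology of
an infinite loop space in a range of degrees. The proof neither computes path
components nor quotes a homology stability theorem. For 3-manifolds it enlarges
the range from $(2g-6)/5$ to $(g-3)/2$.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

For a smooth manifold $M$, which may be non-compact or have boundary, and a
closed oriented surface $\Sigma_g$ of genus $g$, consider the Borel construction
$$\mathcal{I}^h_g(M) := \mathrm{Imm}(\Sigma_g,\mathring{M}) \hq \Diff^+(\Sigma_g).$$
Let $\ell$ be the tautological bundle over the space $\mathrm{Gr}_2^+(TM)$ of
oriented tangent 2-planes, and $\MT$ the Thom spectrum of $-\ell$.
Differentiating an immersion gives a bundle map $T\Sigma_g \to \ell$, so for
every $M$ the Pontrjagin--Thom construction gives a map
$$\alpha_M : \mathcal{I}^h_g(M) \lra \Omega^\infty_{1-g}\MT.$$
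The subscript selects the path components sent to $1-g$ by the homomorphism
$\pi_0\MT \to \pi_0\mathbf{MTSO}(2) \cong \bZ$, which takes a closed surface to
half its Euler characteristic.

\begin{MainThm}\label{thm:main}
Let $M$ be simply-connected with $\dim(M) \geq 3$. Then $\alpha_M$ is an
isomorphism on integral homology in degrees
$$* \leq \begin{cases}
\tfrac{g-3}{2} & \text{if $\dim(M)=3$,}\\
\tfrac{2g-3}{3} & \text{if $\dim(M)>3$,}
\end{cases}$$
and an epimorphism in one degree higher.
\end{MainThm}

This contains the main theorem of Randal-Williams \cite[Theorem B]{RWImm}. The
range there is the same for $\dim(M)>3$, and is $* \leq \tfrac{2}{5}(g-3)$ for
$\dim(M)=3$.

The proof in \cite{RWImm} first classifies immersed surfaces with boundary up to
regular homotopy, separately in dimensions $3$, $4$ and $\geq 5$. The answer is
fed into the general stability theorem of \cite{RWRes}, which rests on the theory
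of $k$-trivial tangential structures and an induction with relative spectral
sequences. Dimension 3 also needs the analysis of Spin surfaces in \cite{RWSpin}.

We replace all of this by one direct argument. We resolve the moduli space by
systems of arcs, each \emph{labelled} by a homotopy from the bundle map along it
to one fixed framing. The space of $p$-simplices is then a single moduli space of
smaller surfaces, and its face maps are all homotopic. So the most basic form of
Quillen's stability argument applies, to all path components at once. If
$\dim(M)>3$ then every arc admits a label. If $\dim(M)=3$ then three arcs which
admit no label can be concatenated to one which does, and this is the only extra
step in that dimension.

\subsection{Relation to earlier work}

Apart from standard facts about surfaces and semi-simplicial spaces we quote
three results:
\begin{enumerate}[(i)]
\item the Hirsch--Smale theorem \cite{Hirsch};
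\item the connectivity of the disordered arc complex, which
Harr--Vistrup--Wahl \cite{HVW} deduce by a short argument from that of Harer's
complex of non-separating arcs \cite{Harer};
\item the generalised Madsen--Weiss theorem \cite{MW, GMTW}, in the group
completion form of Galatius--Randal-Williams \cite{GRW}.
\end{enumerate}
The original proof has the same three kinds of input, with the ordered arc complex
in (ii). Result (ii) involves no tangential structure, and (iii) neither uses
nor asserts homology stability.

Several ideas are borrowed. Disordered arcs, and the Dehn twists which exchange
them, were used in \cite{HVW} to reprove Harer stability for ordinary mapping
class groups; that is the work closest to ours. Labelling vertices by paths of
tangential structures comes from \cite[\S 7]{GRWStab}; see also \cite{Krannich}.
The filtration in Proposition \ref{prop:labels} is a homological version of the
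bad simplex argument in \cite{RWRes, HVW}, and coning off links goes back at least
to van der Kallen \cite{vdK}. Tangent lifts of curves are used as by Johnson
\cite{Johnson}, and the passage to closed surfaces adapts the resolution by discs
of \cite[\S 11]{RWRes}. Our range in dimension 3 agrees with the integral range
which Sierra \cite[Theorem A]{Sierra} obtained, using cellular $E_2$-algebras, for
Spin mapping class groups of surfaces with one boundary component.

\subsection{Outline}

Section \ref{sec:model} replaces immersions by bundle maps. Section
\ref{sec:arcs} shows that complexes of labelled arcs are highly acyclic, and
Section \ref{sec:stab} deduces homology stability for surfaces with boundary.
Section \ref{sec:closed} treats closed surfaces and proves Theorem
\ref{thm:main}.

\section{Bundle maps and surfaces with boundary}\label{sec:model}

From now on $M$ is simply-connected of dimension $d \geq 3$, and surfaces are
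compact and oriented. The space $B := \mathrm{Gr}_2^+(TM)$ is simply-connected,
because $M$ and $\mathrm{Gr}_2^+(\bR^d)$ are. Let $F \to B$ be the oriented frame
bundle of $\ell$, and fix one of its fibres $F_0 \cong \GL$. In any oriented frame
bundle we write $z$ for the loop which rotates a frame once; it generates
$\pi_1(F)$. As $F$ fibres over $M$ with fibre the space of 2-frames in $\bR^d$,
\begin{equation}\label{eq:pi1}
\pi_1(F) \text{ is trivial if } d>3, \text{ and has order at most $2$ if } d=3.
\end{equation}

A \emph{structure} on a surface $S$ is an orientation-preserving bundle map
$TS \to \ell$, which we regard as a $\GL$-equivariant map $\xi : \Fr(S) \to F$
from the oriented frame bundle of $S$. It is a \emph{framing} if it takes values
in $F_0$. Given a structure $\delta$ over $\partial S$, let $\Bun(S)$ be the space
of structures extending $\delta$, and put
$$\cM(S) := \Bun(S) \hq \Diff_\partial(S),$$
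where diffeomorphisms preserve the orientation and are the identity near
$\partial S$.

A structure on $\Sigma_g$ is the same thing as a fibrewise injective bundle map
$T\Sigma_g \to TM$. Since $d>2$, the Hirsch--Smale theorem \cite{Hirsch} says that
the derivative $\mathrm{Imm}(\Sigma_g,\mathring{M}) \to \Bun(\Sigma_g)$ is a weak
equivalence. It is equivariant, so $\mathcal{I}^h_g(M) \simeq \cM(\Sigma_g)$, and
we must study the Pontrjagin--Thom map
$\alpha : \cM(\Sigma_g) \to \Omega^\infty_{1-g}\MT$.

\subsection{Gluing}\label{sec:gluing}

Let $S'$ be a subsurface of the interior of $S$, and $N$ the closure of its
complement. A structure $\zeta$ on $N$ gives boundary conditions for both $S'$ and
$S$, and a \emph{gluing map} $\cM(S') \to \cM(S)$. This is a weak equivalence if
$N$ is a collar. Restriction of structures to a subcomplex is a fibration, so a
homotopy of $\zeta$, even one which moves $\zeta|_{\partial N}$, alters the gluing
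map only by weak equivalences of its source and target. If $N$ has the homotopy
type of a graph then every map $N \to B$ is null-homotopic, so we may assume that
$\zeta$ is a framing.

\subsection{Homological conventions}\label{sec:conv}

A map is \emph{homologically $m$-connected} if it is an isomorphism on
$H_k(-;\bZ)$ for $k<m$ and an epimorphism for $k=m$. A space is
\emph{$k$-acyclic} if $\rH_i=0$ for $i \leq k$, where
$\rH_{-1}(\emptyset)=\bZ$. For a semi-simplicial space $X_\bullet$ we write
$\rC(X)$ for the total complex of its singular chains, augmented by a point in
simplicial degree $-1$; it computes $\rH_*(|X_\bullet|)$.

We use three standard facts (see \cite{ERW} for semi-simplicial spaces). A map
over a base is homologically $m$-connected if it is so on all homotopy fibres. The
realisation of a semi-simplicial map is homologically $m$-connected if each level
is. The homotopy fibre of an augmentation $|X_\bullet| \to X_{-1}$ is the
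realisation of the levelwise homotopy fibres.

Finally, put
$$m(n) := \begin{cases}
\lfloor (n-4)/4 \rfloor & \text{if $d=3$,}\\
\lfloor (n-2)/3 \rfloor & \text{if $d>3$,}
\end{cases}
\qquad \mu(g) := m(2g+2).$$
Theorem \ref{thm:main} asserts that $\alpha$ is homologically $\mu(g)$-connected.

\section{Complexes of labelled arcs}\label{sec:arcs}

\subsection{Disordered arcs}

Let $S$ be a connected surface with distinct marked points
$b_0,b_1 \in \partial S$, which lie on $\nu \in \{1,2\}$ boundary components. Its
\emph{size} is $n(S) := 2\,\mathrm{genus}(S)+\nu$. An \emph{arc} is an embedded
path from $b_0$ to $b_1$ which meets $\partial S$ transversely and only at its
ends.

The \emph{disordered arc complex} $D(S)$ is the following semi-simplicial set. A
$p$-simplex is a tuple $\sigma=(v_0,\dots,v_p)$ of isotopy classes of arcs, having
representatives $a_0,\dots,a_p$ which are disjoint except at their ends, have
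connected complement, and occur in this order anticlockwise at both $b_0$ and
$b_1$.

\begin{thm}[{\cite[Theorem C]{HVW}}]\label{thm:HVW}
If $n(S) \geq 3k+5$ then $D(S)$ is $k$-connected.
\end{thm}

Let $N_\sigma$ be a regular neighbourhood of
$\partial S \cup a_0 \cup \dots \cup a_p$, and $S_\sigma$ the closure of its
complement. We mark $S_\sigma$ in the two sectors which precede $a_0$ at $b_0$ and
$b_1$. The following facts about cutting surfaces are standard; compare
\cite{HVW}.
\begin{enumerate}
\item[(D1)] $D(S_\sigma)$ is the subcomplex of $D(S)$ consisting of those $\rho$
for which the concatenation $\rho * \sigma$ is a simplex.
\item[(D2)] $n(S_\sigma)=n(S)-p-1$, and $p$-simplices exist whenever
$p \leq n(S)-2$.
\item[(D3)] $\Diff_\partial(S)$ is transitive on $p$-simplices, and the inclusion
of $\Diff_\partial(S_\sigma)$ into the stabiliser of $\sigma$ is a weak
equivalence.
\end{enumerate}
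Indeed, (D1) holds because arcs in $S_\sigma$ which are isotopic in $S$ are
isotopic in $S_\sigma$, and it reduces the other two statements to the case $p=0$.
In that case the new marked points lie on opposite sides of the arc, so
$(\text{genus},\nu)$ changes from $(g,2)$ to $(g,1)$ or from $(g,1)$ to
$(g-1,2)$. A non-separating arc exists once $n(S) \geq 2$, and this gives (D2).
Statement (D3) follows from the classification of surfaces, isotopy extension, and
the contractibility of the space of arcs in an isotopy class \cite{Gramain}.

Fix frames $\hat b_0$ and $\hat b_1$ at the marked points, with first vector
pointing inwards at $b_0$ and outwards at $b_1$. An arc $a$ lifts to a path
$\hat a$ in $\Fr(S)$ from $\hat b_0$ to $\hat b_1$: take the first vector to be
the velocity of $a$, adjusted near the ends through inward (respectively outward)
vectors. The homotopy class of $\hat a$ depends only on the isotopy class of $a$.
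Homotopies of paths always fix the endpoints.

Given a 2-simplex $\tau$ represented by $(a_0,a_1,a_2)$, let $u=u(\tau)$ be the
path which runs forwards beside $a_0$, backwards beside $a_1$, and forwards beside
$a_2$, always keeping these arcs on its left. By the ordering condition it turns
round in the sector between $a_0$ and $a_1$ at $b_1$, and in the sector between
$a_1$ and $a_2$ at $b_0$. It is therefore an embedded arc.

\begin{lem}\label{lem:u}
The arc $u$ is a vertex of $D(S)$, we have $D(S_\tau) \subset D(S_u)$, and
$$\hat u \simeq \hat a_0 \cdot \hat a_1^{-1} \cdot \hat a_2 \cdot z^{-1}.$$
\end{lem}
\begin{proof}
Let $\rho$ be a simplex of $D(S_\tau)$, possibly empty. If $u$ is drawn close to
$\tau$, the arcs of $\rho$ are disjoint from $u$ and precede it at both ends. A
system of disjoint arcs has connected complement if and only if its classes in
$H_1(S,\partial S;\bZ/2)$ are linearly independent. Since $\rho*\tau$ is a simplex
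and $[u]=[a_0]+[a_1]+[a_2]$, it follows that $\rho*u$ is a simplex. For the last
claim, the velocity of $u$ makes a clockwise half turn in each of the two sectors.
\end{proof}

\subsection{Labels}

Suppose given a space $L_v$ of \emph{labels}, possibly empty, for each vertex $v$
of $D(S)$. Define a semi-simplicial space by
$$W(S)_p := \coprod_{(v_0,\dots,v_p) \in D(S)_p} L_{v_0} \times \dots \times L_{v_p}.$$
By (D1), the same labels define $W(S_\sigma) \subset W(S)$.

\begin{prop}\label{prop:labels}
The space $|W(S)|$ is $k$-acyclic in each of the following cases.
\begin{enumerate}[(i)]
\item Every vertex has a label, and $n(S) \geq 3k+5$.
\item For every 2-simplex $\tau=(v_0,v_1,v_2)$ at least one of $v_0$, $v_1$,
$v_2$, $u(\tau)$ has a label, and $n(S) \geq 4k+8$.
\end{enumerate}
\end{prop}
\begin{proof}
Both conditions on labels pass to each $S_\sigma$. We use induction on $k$. There
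is nothing to prove for $k \leq -2$, so let $k \geq -1$; it suffices to show that
$\rH_k(W(S))=0$. We claim that the inclusions induce a surjection
\begin{equation}\label{eq:onto}
\bigoplus_{v \in D(S)_0} \rH_k(W(S_v)) \lra \rH_k(W(S))
\end{equation}
if $n(S) \geq 3k+5$ in case (i), and already if $n(S) \geq 4k+6$ in case (ii).
Note that $4k+6 \geq 3k+5$.

Let $W^+$ be defined like $W(S)$, but with label spaces $L_v \sqcup \{\star\}$. It
contains $W(S)$, where no label is $\star$, and $D(S)$, where every label is
$\star$. Let $Y$ stand for either $W$ or $D$. A labelled simplex of $W^+$ is
uniquely a concatenation $\rho*\tau$ in which $\rho$ is the longest initial
segment lying in $Y(S)$. Filter $\rC(W^+)$ by subcomplexes
$\Phi_0 \subset \Phi_1 \subset \cdots$ according to the number $j$ of vertices of
$\tau$. Deleting a vertex of $\rho$ preserves $j$, and deleting one of $\tau$
lowers it. Hence $\Phi_0=\rC(Y(S))$, and by (D1)
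$$\Phi_j/\Phi_{j-1} \simeq \bigoplus_{\tau \in D(S)_{j-1}}
\rC(Y(S_\tau))[j] \otimes C_*(\Lambda_\tau).$$
Here $[j]$ raises degrees by $j$, and $\Lambda_\tau$ is the space of labellings of
$\tau$ whose first vertex does not lie in $Y(S)$. Recall that $n(S_\tau)=n(S)-j$.

First take $Y=D$. By Theorem \ref{thm:HVW}, $D(S)$ is $k$-acyclic and $D(S_\tau)$
is $(k-j)$-acyclic. Thus $\rH_k(W^+)=0$.

Now take $Y=W$. For $j \geq 2$ we have
$$3k+5-j \geq 3(k+1-j)+5 \quad\text{and}\quad 4k+6-j \geq 4(k+1-j)+8,$$
so $W(S_\tau)$ is $(k+1-j)$-acyclic by induction, and
$H_{k+1}(\Phi_j/\Phi_{j-1})=0$. Therefore $H_k(\Phi_1)$ injects into
$\rH_k(W^+)=0$, and the connecting map $H_{k+1}(\Phi_1/\Phi_0) \to H_k(\Phi_0)$ is
onto. As $\Lambda_v=\{\star\}$, this map is (\ref{eq:onto}) up to sign, which
proves the claim.

If $v$ has a label, then appending $v$ with this label cones off $W(S_v)$ inside
$W(S)$, so the inclusion is zero on reduced homology. In case (i) the surjection
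(\ref{eq:onto}) is therefore zero, and we are done. In case (ii) we have
$n(S)-2 \geq 4k+6$, so the claim can be applied three times in succession. Thus
$\rH_k(W(S))$ is generated by the images of $\rH_k(W(S_\tau))$ for 2-simplices
$\tau$. By the hypothesis and Lemma \ref{lem:u}, each $W(S_\tau)$ lies in $W(S_v)$
for some vertex $v$ which has a label, so these images are zero.
\end{proof}

\section{Resolution by labelled arcs and homology stability}\label{sec:stab}

\begin{thm}\label{thm:stab}
Let $S$ have size $n$ and let $a$ be a non-separating arc. For any structure on
$N_a$, the gluing map $\cM(S_a) \to \cM(S)$ is homologically $m(n)$-connected.
\end{thm}

By Section \ref{sec:gluing} we may assume that the structure on $N_a$ is a
framing. Let $\delta$ be its restriction to $\partial S$, and $\omega$ the image
of $\hat a$ under it, a path in $F_0$.

For a vertex $v$ of $D(S)$, let $P_v$ be the space of \emph{all} paths in $\Fr(S)$
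homotopic to the lift of an arc representing $v$. It is weakly contractible,
because $\Fr(S) \simeq S \times S^1$ is aspherical. For $\xi \in \Bun(S)$ we use
the label spaces
$$L_v(\xi) := \{(\gamma,h) \mid \gamma \in P_v,\
h \text{ a homotopy in $F$ from } \xi\circ\gamma \text{ to } \omega\}.$$
Let $Y_p$ be the space of structures $\xi \in \Bun(S)$ together with a
$p$-simplex of $D(S)$ and a label in $L_v(\xi)$ for each of its vertices $v$. A
diffeomorphism $\varphi$ acts by $\xi \mapsto \xi\circ\varphi^{-1}$ and
$(v,\gamma,h) \mapsto (\varphi v,\varphi\circ\gamma,h)$. We obtain an augmented
semi-simplicial space
$$X_p := Y_p \hq \Diff_\partial(S), \qquad X_{-1} := \cM(S).$$

\begin{lem}\label{lem:res}
The map $|X_\bullet| \to X_{-1}$ is homologically $m(n)$-connected.
\end{lem}
\begin{proof}
The part $Y_\sigma \subset Y_p$ lying over a simplex $\sigma$ maps to
$\Bun(S) \times \prod_i P_{v_i}$ by a pullback of a path fibration. So
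$Y_p \to \Bun(S)$ is a fibration, and the homotopy fibre of the augmentation over
$\xi$ is $|W(S)|$ for the labels $L_v(\xi)$. We must show that this is
$(m(n)-1)$-acyclic.

If $d>3$ then every vertex has a label by (\ref{eq:pi1}), and Proposition
\ref{prop:labels}(i) applies. Let $d=3$, and suppose that no arc of a 2-simplex
$(a_0,a_1,a_2)$ has a label. Then $\pi_1(F)=\{1,z\}$, and the three paths
$\xi\circ\hat a_i$ are all homotopic to $\omega\cdot z$. Lemma \ref{lem:u} gives
$\xi\circ\hat u \simeq \omega$. So $u$ has a label, and Proposition
\ref{prop:labels}(ii) applies.
\end{proof}

Let $\sigma$ be a $p$-simplex, represented by $(a_0,\dots,a_p)$. To extend
$\delta$ over the graph $K := \partial S \cup a_0 \cup \dots \cup a_p$ is the same
as to choose the images of the $\hat a_i$, which are arbitrary paths in $F$ with
the same endpoints as $\omega$. As $N_\sigma$ deformation retracts to $K$, it has
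a framing $\zeta$ which extends $\delta$ and satisfies
$\zeta\circ\hat a_i=\omega$ for all $i$. Gluing in $\zeta$, and labelling each
$v_i$ by $\hat a_i$ and the constant homotopy, defines a map
$$\iota_\sigma : \cM(S_\sigma) \lra X_p.$$

\begin{lem}\label{lem:simplices}
The map $\iota_\sigma$ is a weak equivalence.
\end{lem}
\begin{proof}
By (D3) we have $X_p \simeq Y_\sigma \hq \Diff_\partial(S_\sigma)$, so it is
enough to show that $\Bun(S_\sigma) \to Y_\sigma$ is a weak equivalence. Since
the $P_{v_i}$ are weakly contractible, $Y_\sigma$ is equivalent to its subspace
where $\gamma_i=\hat a_i$ for all $i$. This subspace is the homotopy fibre over
$\zeta|_K$ of the map restricting structures from $S$ to $K$. That map is a
fibration, so we may pass to its actual fibre, the space of structures equal to
$\zeta$ over $K$. This in turn is equivalent to the space of structures equal to
$\zeta$ over $N_\sigma$, which is $\Bun(S_\sigma)$.
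\end{proof}

\begin{lem}\label{lem:faces}
The face maps $d_0,\dots,d_p : X_p \to X_{p-1}$ agree on homology.
\end{lem}
\begin{proof}
Fix $0 \leq i<p$ and write $N=N_\sigma$. By Lemma \ref{lem:simplices} it suffices
to show that $d_i\iota_\sigma \simeq d_{i+1}\iota_\sigma$.

Push the loop $a_i \cup a_{i+1}$ off $b_0$ and $b_1$, into the sectors between
these two arcs. By the ordering condition we obtain a simple closed curve in $N$
which crosses $a_i$ and $a_{i+1}$ once each and misses the other arcs. Let $A$ be
a thin annulus about it. One of the two Dehn twists in $A$, say $T$, takes $a_i$
to an arc homotopic in $N$ to $a_{i+1}\cdot a_i^{-1}\cdot a_i$, and hence isotopic
in $N$ to $a_{i+1}$. Thus $T(d_{i+1}\sigma)=d_i\sigma$.

The framings $\zeta$ and $\zeta\circ T^{-1}$ differ by a map
$(A,\partial A) \to (\GL,1)$, whose homotopy class in $H^1(A,\partial A)=\bZ$ is
detected on $a_{i+1} \cap A$. This class vanishes, because in $F_0$ we have
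$$\zeta\circ T^{-1}\circ\hat a_{i+1} \simeq \zeta\circ\hat a_i
= \omega = \zeta\circ\hat a_{i+1}.$$
So $\zeta$ and $\zeta\circ T^{-1}$ are homotopic through framings relative to
$\partial N$.

Let $Q$ be the space of the following data: a framing $\zeta'$ of $N$ equal to
$\zeta$ on $\partial N$, and for each $j \neq i$ a path $\gamma_j$ in $\Fr(N)$
homotopic there to $\hat a_j$, with a homotopy in $F_0$ from
$\zeta'\circ\gamma_j$ to $\omega$. Gluing gives a map
$Q \times \cM(S_\sigma) \to X_{p-1}$, and $d_i\iota_\sigma$ is given by a point
$q \in Q$ with framing $\zeta$. Applying $T$ to the data defining
$d_{i+1}\iota_\sigma$ gives a point $q' \in Q$ with framing $\zeta\circ T^{-1}$.
As $T \in \Diff_\partial(S)$ commutes with $\Diff_\partial(S_\sigma)$, the map of
Borel constructions given by $q'$ is homotopic to $d_{i+1}\iota_\sigma$. Finally,
$Q$ fibres over the space of framings $\zeta'$, and its non-empty fibres are
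weakly contractible because $\Fr(N)$ and $F_0$ are aspherical. By the previous
paragraph, $q$ and $q'$ are therefore joined by a path.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
We use induction on $n$, and write $m=m(n)$. By Lemma \ref{lem:simplices} the map
in question is equivalent to $X_0 \to X_{-1}$. Consider the spectral sequence
$$E^1_{s,t}=H_t(X_s) \Longrightarrow H_{s+t+1}(X_{-1},|X_\bullet|),
\qquad s \geq -1.$$
By Lemma \ref{lem:res}, $E^\infty_{s,t}=0$ for $s+t<m$. By Lemma \ref{lem:faces},
the differential $d^1$ leaving column $s$ is zero for $s$ odd and is $(d_0)_*$ for
$s$ even.

We claim that $E^2_{s,t}=0$ if $s \geq 1$, $t \geq 0$ and $s+t \leq m$. Let $p$ be
the even one of $s$ and $s+1$. Then $2 \leq p \leq m+1 \leq n-2$, so there is a
$p$-simplex $\sigma$. Choose $N_{d_0\sigma}$ inside $N_\sigma$, with the
restricted framing. Lemma \ref{lem:simplices} then identifies
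$d_0 : X_p \to X_{p-1}$ with the gluing map
$\cM(S_\sigma) \to \cM(S_{d_0\sigma})$ for the arc $a_0$ in a surface of size
$n-p$. As $m(n-p) \geq m-p/2$, this map is homologically $(m-p/2)$-connected by
induction. If $s=p-1$ then $E^2_{s,t}$ is its cokernel in degree
$t \leq m-p+1 \leq m-p/2$. If $s=p$ then $E^2_{s,t}$ is its kernel in degree
$t \leq m-p<m-p/2$. Both vanish, as claimed.

Hence no differential from $E^2$ onwards enters or leaves the columns $s=-1,0$ in
total degree less than $m$. So $E^2_{-1,t}=0$ for $t \leq m$ and $E^2_{0,t}=0$ for
$t<m$. These groups are the cokernel and kernel of $H_t(X_0) \to H_t(X_{-1})$.
\end{proof}

\begin{cor}\label{cor:stab}
Let $S'$ be connected of genus $g$, and let $S$ be obtained from it by attaching
1-handles and a collar. Then every gluing map $\cM(S') \to \cM(S)$ is
homologically $\mu(g)$-connected.
\end{cor}
\begin{proof}
It suffices to treat a single handle. Its cocore is a non-separating arc $a$ with
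$S_a=S'$, and $n(S)=n(S_a)+1 \geq 2g+2$.
\end{proof}

\section{Closed surfaces and proof of Theorem \ref{thm:main}}\label{sec:closed}

Let $\Sigma_{g,b}$ be the complement of $b$ open discs in $\Sigma_g$. Choose a
structure on these discs; it is unique up to homotopy as $F$ is connected. We
obtain maps
$$\alpha_b : \cM(\Sigma_{g,b}) \lra \cM(\Sigma_g) \overset{\alpha}{\lra}
\Omega^\infty_{1-g}\MT.$$
The hypotheses of the next theorem are that $B$ be path-connected and that $S^2$
admit a structure. The latter holds because $S^2$ embeds in $M$.

\begin{thm}[{\cite[Theorems A and B, \S 1.1]{GRW}}]\label{thm:GRW}
Under boundary connected sum, $\cD := \coprod_{g \geq 0}\cM(\Sigma_{g,1})$ is
equivalent to a homotopy commutative monoid. The maps $\alpha_1$, translated by
minus the class of the sphere, induce an isomorphism of rings
$$H_*(\cD)[(\pi_0\cD)^{-1}] \cong H_*(\Omega^\infty\MT).$$
\end{thm}

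In \cite{GRW} the monoid consists of connected cobordisms from a circle to itself
which contain a fixed strip. To obtain the form above, take the circle to be the
equator of $S^2$ and close up each cobordism with the two hemispheres. The strip
and the hemispheres together form the missing disc.

\begin{prop}\label{prop:boundary}
For $b \geq 1$ the map $\alpha_b$ is homologically $\mu(g)$-connected.
\end{prop}
\begin{proof}
By Corollary \ref{cor:stab}, multiplication by an element $x \in \pi_0\cD$ of
genus $h$ is a homologically $\mu(g)$-connected map
$\cM(\Sigma_{g,1}) \to \cM(\Sigma_{g+h,1})$. By Theorem \ref{thm:GRW}, a class in
the kernel of $(\alpha_1)_*$ is annihilated by some $x$, so it is zero if its
degree is less than $\mu(g)$. Also, every class in $H_k(\Omega^\infty_{-g}\MT)$ is
a fraction $y/x$, with $x$ of some genus $h$ and
$y \in H_k(\cM(\Sigma_{g+h,1}))$. If $k \leq \mu(g)$ then $y$ is divisible by $x$.
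This proves the case $b=1$.

In general, enclose the $b$ discs in a single disc. Then $\alpha_1$ factors as a
gluing map $\cM(\Sigma_{g,1}) \to \cM(\Sigma_{g,b})$ followed by $\alpha_b$. The
gluing map is homologically $\mu(g)$-connected by Corollary \ref{cor:stab}, and
hence so is $\alpha_b$.
\end{proof}

Let $\Conf_p(U)$ be the space of $(p+1)$-tuples of distinct points of $U$.
Forgetting points makes $\Conf_\bullet(U)$ a semi-simplicial space.

\begin{lem}\label{lem:conf}
The space $|\Conf_\bullet(\Sigma_g)|$ is acyclic.
\end{lem}
\begin{proof}
For a finite non-empty set $J \subset \Sigma_g$ put
$C_J := \rC(\Conf_\bullet(\Sigma_g \setminus J))$. The identity of
$\Sigma_g \setminus J$ is isotopic to an embedding which misses a point, and
appending that point cones off the image. So $C_J$ is acyclic. These subcomplexes
are spanned by singular simplices and satisfy $C_J \cap C_{J'}=C_{J \cup J'}$, so
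by Mayer--Vietoris and induction every finite sum of them is acyclic. Hence
$\sum_{x \in \Sigma_g} C_{\{x\}}$ is acyclic. For each $p$ the open sets
$\Conf_p(\Sigma_g \setminus \{x\})$ cover $\Conf_p(\Sigma_g)$, so by the theorem
on small simplices this sum is quasi-isomorphic to
$\rC(\Conf_\bullet(\Sigma_g))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $Z_p := (\Bun(\Sigma_g) \times \Conf_p(\Sigma_g)) \hq \Diff^+(\Sigma_g)$. By
Lemma \ref{lem:conf}, the map $|Z_\bullet| \to \cM(\Sigma_g)$ is a homology
isomorphism. Evaluating the underlying map $\Sigma_g \to B$ of a structure at the
$p+1$ points gives a map $e : Z_p \to B^{p+1}$.

The homotopy fibre of $e$ is $\cM(\Sigma_{g,p+1})$. To see this, pull $e$ back
along $F^{p+1} \to B^{p+1}$. This equips each point with a frame, or equivalently
thickens it to an embedded disc. By isotopy extension the total space becomes
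$\Bun(\Sigma_g) \hq \Diff_\partial(\Sigma_{g,p+1})$, and its map to $F^{p+1}$ is
equivalent to the fibration which restricts a structure to the discs. The fibre of
that fibration is $\cM(\Sigma_{g,p+1})$.

Thus the semi-simplicial map
$$(\alpha,e) : Z_p \lra \Omega^\infty_{1-g}\MT \times B^{p+1}$$
induces $\alpha_{p+1}$ on homotopy fibres over $B^{p+1}$. By Proposition
\ref{prop:boundary} it is homologically $\mu(g)$-connected for every $p$, and
hence after realisation. The realisation of $[p] \mapsto B^{p+1}$ is contractible,
as $B$ is non-empty. So the composite
$|Z_\bullet| \to \cM(\Sigma_g) \to \Omega^\infty_{1-g}\MT$ is homologically
$\mu(g)$-connected, and therefore $\alpha$ is too.
\end{proof}

\end{document}
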